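\documentclass[10pt,journal]{IEEEtran}
\usepackage{amsmath,amsfonts,amssymb}
\usepackage[noadjust]{cite}
\usepackage{graphicx}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newcommand{\E}{\mathbb{E}}
\DeclareMathOperator{\artanh}{artanh}

\begin{document}
\title{Optimal Intermittent Chaotic Clocks for Securing Cryptographic Chips}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This letter determines how much protection against Correlation Power Analysis (CPA) a chaotic or random clock can provide for a given timing overhead, and proposes two intermittent chaotic clocks. The first can be tuned to any overhead and has the smallest possible CPA correlation at all distances from the trigger simultaneously. With clock gating, it runs at a clock ratio of $0.985$ with a correlation no larger than that of the optimized Ikeda clock, whose ratio is $0.4963$. The second resists attackers who realign the traces using every clock edge at least $d$ cycles from the target. With a mean delay of $\delta$ per cycle, it divides the squared correlation by at least $\delta d/(5.6\sqrt{K})$ throughout $K$ octaves of $d$, which is optimal up to a constant factor. Floating-mean delays and chaotic clocks with summable correlations achieve only $O(\sqrt{d})$. The results are proved in an idealized hiding model, and no measurements are reported.
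\end{abstract}

\begin{IEEEkeywords}
Chaos, Cryptography, CPA, Intermittency, Random Delays.
\end{IEEEkeywords}

\section{Introduction}

\IEEEPARstart{E}{mbedded} devices running the Advanced Encryption Standard (AES) leak information through their supply current, and Correlation Power Analysis (CPA) turns this leakage into key recovery \cite{brier}. An inexpensive defense is to move the targeted operation in time by inserting delays \cite{clavier,tunstall}, skipping clock pulses \cite{boey}, or randomizing the frequency \cite{dao}. The correlation then falls in proportion to the probability of the most likely position of that operation \cite{mangard}. Since delays cost execution time, the design problem is to minimize this probability for a given overhead.\par

Chaotic oscillators were used as clock sources in \cite{elmoursy}, with a large timing overhead. Darya \emph{et al.} \cite{darya} replaced them with five chaotic maps tuned by exhaustive search. Their Ikeda clock reached $0.4963$ of the reference frequency, against a limit of $0.5$ for their architecture, and withstood a simulated attack with $1\,000$ traces. They attributed this speed to intermittency and left open which type of intermittency is best. However, their search optimized speed alone. Other clock designs have also been tuned empirically \cite{landin}.\par

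The closest analytical work is the floating-mean method of Coron and Kizhvatov \cite{ck09,ck10}. It draws a new mean delay for each encryption, so that long sums of delays approach the ideal uniform distribution. Yet, an attacker can realign the traces on recognizable operations, and realignment has defeated both floating-mean delays \cite{durvaux} and randomized clocks \cite{brisfors}. No clock helps when all of its edges are visible. As shown below, however, the floating mean loses its advantage once just two edges are located, one on each side of the target.\par

This work treats both attackers. For traces aligned on one trigger, the exact trade-off between overhead and correlation is derived, and a chaotic map is shown to attain it at every distance (Theorem~\ref{th1}). For realigned traces, a second map raises the protection from the square root of the distance to nearly linear in it (Theorem~\ref{th2}), and no clock can do better by more than a constant factor (Theorem~\ref{th3}). For these criteria, the results answer the question raised in \cite{darya}.\par

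\section{Chaotic Maps}\label{maps}
Time is measured in \emph{ticks}, i.e., periods of the reference clock. An encryption of $M$ cycles has rising edges at integer times $T_0<\dots<T_M$, with
\begin{equation}
T_i-T_{i-1}=q+D_i,\qquad D_i\in\{0,1,2,\dots\},
\end{equation}
where $q$ is the shortest allowed period and $D_i$ is a random delay. The mean delay and the clock ratio are
\begin{equation}
\delta=\frac1M\sum_{i=1}^{M}\E D_i>0,\qquad r=\frac{1}{q+\delta}.
\end{equation}
In \cite{darya}, the thresholded map output is itself the clock, so $q=2$ and $r\le0.5$. If the output instead gates the reference clock, as in pulse skipping \cite{boey}, then $q=1$. The theorems below hold for every $q$. A clock is called \emph{balanced} if $\E D_i=\delta$ for all $i$. Every clock with stationary delays is balanced.\par

Two maps are proposed. Their initial conditions are secret, mutually independent, and redrawn for each encryption.

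\subsection{The Rotation--Tent Map}
Let $b\in\{1,2\}$ and $\omega=(b+1)\delta$. The phase $\theta$ and the state $x[0]$ are uniform on $[0,1)$, and $\alpha$ is the smallest of $b$ independent uniform variables on $(0,1)$. The skew Tent map
\begin{equation}
x[n+1]=
\begin{cases}
x[n]/\alpha, & x[n]<\alpha,\\
(1-x[n])/(1-\alpha), & \text{otherwise},
\end{cases}
\end{equation}
outputs $B[n]=1$ if $x[n]<\alpha$, and $B[n]=0$ otherwise. It is iterated once for each overflow of a rotation by $\omega$:
\begin{equation}
\nu_i=\lfloor\theta+i\omega\rfloor,\qquad
D_i=\sum_{n=\nu_{i-1}}^{\nu_i-1}B[n].
\end{equation}
Each branch is affine and onto the unit interval, so $x[n+1]$ is uniform and independent of $B[0],\dots,B[n]$. Given $\alpha$, the bits are therefore independent with mean $\alpha$, and $\E D_i=\omega\,\E\alpha=\delta$. Redrawing $\alpha$ is the floating-mean idea of \cite{ck09}. The rotation and the choice $b=2$ are added here to obtain exact optimality.

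\subsection{The Cascade Map}
For each level $k\ge0$, the cycles are divided into consecutive blocks of length $2^k$. Block $n$ receives an independent weight $W_k[n]$, uniform on $[1-a_k,1+a_k]$. The amplitudes $a_k\in[0,1]$ are the tuning parameters, and finitely many are nonzero. The map and its clock are
\begin{equation}\label{cascade}
\begin{split}
\lambda_i&=\delta\prod_k W_k\big[\lfloor (i-1)/2^k\rfloor\big],\\
\Lambda_i&=\Lambda_{i-1}+\lambda_i,\qquad T_i=qi+\lfloor\Lambda_i\rfloor,
\end{split}
\end{equation}
with $\Lambda_0$ uniform on $[0,1)$. Since $\E\lfloor\Lambda_0+y\rfloor=y$ for every $y$, this clock is balanced with mean delay $\delta$. The weights can be read as words from the output of a Bernoulli shift map, and finite word lengths are treated in Section~\ref{disc}. The product in \eqref{cascade} is Mandelbrot's cascade model of intermittency \cite{mandelbrot}. With equal amplitudes, it is a multiplicative form of Voss's $1/f$ generator \cite{gardner}.

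\section{Results and Discussion}
This section first reduces the strength of an attack to two statistics of the clock. These are then optimized without and with realignment, and the results are compared with related work.

\subsection{Attack Model}
A uniform byte $Z$, the S-box output for a known random plaintext byte and a uniform key byte, is processed at edge $t$. The trace contains one sample $L_j$ per tick. The sample at $T_t$ has density $g_Z$. All other samples are independent, with the average density $g=\E g_Z$, as for operations on random data. Idle ticks are thus assumed to be filled with dummy activity. The clock is independent of the data and the noise.\par

Both $g$ and the attacker's hypothesis $H=H(Z)$ are normalized to zero mean and unit variance. The unprotected chip is described by
\begin{equation}
\rho=\E[HL_{T_t}],\qquad \chi=\E\int\frac{(g_Z-g)^2}{g}.
\end{equation}
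The attacker is given the times $V$ of a fixed set of edges, called \emph{anchors}, and measures time from the first of them. With $p_j=\Pr(T_t=j\mid V)$, the peak and collision probabilities are
\begin{equation}
P=\E\max_j p_j,\qquad Q=\E\sum_j p_j^2\le P .
\end{equation}
By Jensen's inequality, revealing more about the clock cannot decrease $P$ or $Q$. The next lemma adapts the usual analysis of hiding \cite{clavier,mangard} and a standard second-moment bound.

\begin{lemma}\label{lem1}
The largest correlation with $H$ is $|\rho|P$ for one sample whose position is chosen from $V$, and $|\rho|\sqrt Q$ for a filter $\sum_jw_j(V)L_j$. Any attack, linear or not, that finds the key byte with probability at least $1/2$ needs $N\ge 2/(\chi Q)$ traces.
\end{lemma}
\begin{IEEEproof}
Given the clock, and averaged over $Z$, the samples are independent with density $g$. The filter output therefore has variance $\E\sum_jw_j^2$, and its covariance with $H$ is $\rho\,\E\sum_jw_jp_j$. Selecting one sample gives the first claim. The Cauchy--Schwarz inequality, with equality at $w_j=p_j$, gives the second.

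Given $V$ and $Z=z$, the likelihood ratio of a trace against independent samples from $g$ is $\sum_jp_jg_z(L_j)/g(L_j)$. Its variance under the latter law, which is the chi-square divergence, equals $\sum_jp_j^2\int(g_z-g)^2/g$. Relative entropy is at most this divergence and adds over traces. The reference law does not depend on the key, so $N$ traces carry at most $N\chi Q$ nats about it. Fano's inequality requires at least $\ln256-\ln2-\frac12\ln256>2$ nats.
\end{IEEEproof}

For small correlations, the number of traces scales as the inverse squared correlation \cite{mangard}. Hence, $1/P^2$ is called the \emph{gain} against CPA, and $1/Q$ the gain against filtered CPA, which includes sliding-window integration.

\subsection{CPA Analysis}
Consider one anchor, such as a trigger, located $m$ cycles from the target. Let $P_m$ and $Q_m$ be the largest values of $P$ and $Q$ over the positions of this window of $m$ cycles.\par

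Two functions of $\mu\ge0$ describe the optimum. In both, $n$ is an integer and $0\le f<1$. For $2\mu=n+f$, let
\begin{equation}\label{phi}
\varphi(\mu)=\frac{1-f}{n+1}+\frac{f}{n+2}=\frac{n+2-f}{(n+1)(n+2)}.
\end{equation}
For $3\mu=n+f$, let $\psi(\mu)=\sum_{j=0}^{n+1}\pi_j^2$, where
\begin{equation}\label{pi}
\pi_j=\frac{2(1-f)(n+1-j)}{(n+1)(n+2)}+\frac{2f(n+2-j)}{(n+2)(n+3)}.
\end{equation}
As $\mu$ grows, $\varphi(\mu)\sim1/(2\mu)$ and $\psi(\mu)\sim4/(9\mu)$.

\begin{theorem}\label{th1}
Every balanced clock with mean delay $\delta$ satisfies
\begin{equation}\label{one}
P_m\ge\varphi(m\delta),\qquad Q_m\ge\psi(m\delta)
\end{equation}
for $1\le m\le M$. The same holds for unbalanced clocks when $m$ divides $M$. The rotation--tent clock attains the first bound with $b=1$, and the second with $b=2$, for all $m$ and all positions of the window simultaneously.
\end{theorem}
\begin{IEEEproof}
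Put $\mu=m\delta$, and let $S$ be the total delay in the window. For the rotation--tent clock, write $m\omega=(b+1)\mu=n+f$. The phase is uniform modulo one, so the window contains $n+1$ iterations with probability $f$, and $n$ iterations otherwise. Given $h$ iterations, the probability of $S=j$, for $0\le j\le h$, is the beta integral
\begin{equation*}
\binom hj\int_0^1 b\,\alpha^j(1-\alpha)^{h-j+b-1}\,d\alpha .
\end{equation*}
It equals $1/(h+1)$ for $b=1$, which is the classical Bayes--Laplace identity, and $2(h+1-j)/((h+1)(h+2))$ for $b=2$. Averaging over $h$ gives the peak \eqref{phi} in the first case and the distribution \eqref{pi} in the second.

For any clock in the statement, some window has $\E S\le\mu$. Let $p_j=\Pr(S=j)$. With $2\mu=n+f$,
\begin{equation*}
n+1-\mu\le\sum_{j=0}^{n}(n+1-j)p_j\le P_m\frac{(n+1)(n+2)}{2},
\end{equation*}
which rearranges to the first bound.

For the second, write \eqref{pi} as $c_0-c_1j$, where $c_1>0$, and set $\pi_j=0$ for $j\ge n+2$. Then $\pi_j\ge c_0-c_1j$ for all $j\ge0$. The distribution $\pi$ has mean $\mu$, so $\psi(\mu)=c_0-c_1\mu$. Therefore,
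\begin{align*}
\sum_jp_j^2&\ge2\sum_jp_j\pi_j-\sum_j\pi_j^2\\
&\ge2(c_0-c_1\mu)-\psi(\mu)=\psi(\mu),
\end{align*}
as required.
\end{IEEEproof}

No parameter search is needed, since a required ratio $r<1/q$ is obtained by setting $\delta=1/r-q$.

\subsection{Realignment Analysis}
Now let \emph{every} edge $i$ with $|i-t|\ge d$ be an anchor. This reveals the execution time and all operations outside the window. Let $P^*_d$ and $Q^*_d$ be the largest values of $P$ and $Q$ over $d\le t\le M-d$.\par

The designer may not know $d$, so one clock should protect a range of distances. Let $d_0\ge2$ be a power of two with $\delta d_0\ge1$, and let $M=2^Kd_0$ with $K\ge1$. The set $\mathcal D=\{d_0,2d_0,\dots,M/2\}$ contains one distance from each of $K$ octaves.

\begin{theorem}\label{th2}
If $a_k>0$ and $d\ge2^{k+1}-1$, the cascade clock satisfies
\begin{equation}\label{level}
P^*_d\le\frac{\Gamma_k}{a_k\delta\,2^k},\qquad
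\Gamma_k=\prod_{l\ne k,\ a_l>0}\frac{\artanh a_l}{a_l}.
\end{equation}
In particular, set $a_k=1/\sqrt K$ for the $K$ block lengths $d_0/2,d_0,\dots,M/4$, and $a_k=0$ otherwise. Then
\begin{equation}\label{upper}
Q^*_d\le P^*_d\le\frac{5.6\sqrt K}{\delta d}\quad\text{for all } d_0\le d\le M/2 .
\end{equation}
\end{theorem}
\begin{IEEEproof}
Any $2^{k+1}-1$ consecutive cycles contain a complete block of level $k$. Choose one such block among cycles $t-d+1,\dots,t$ and another among $t+1,\dots,t+d$. Call their weights $W$ and $W'$, and put $a=a_k$.

Reveal $\Lambda_0$ and all other weights to the attacker. The sums of $\lambda_i$ over the two blocks are then $AW$ and $A'W'$, where $A,A'>0$ are known. Reveal also $R=AW+A'W'$. This determines all anchors, because $\Lambda_i$ does not involve $W$ or $W'$ for $i\le t-d$, and involves them only through $R$ for $i\ge t+d$.

Before $R$ is revealed, $(AW,A'W')$ is uniform on a rectangle with sides $2aA$ and $2aA'$. Given $R$, the variable $AW$ is thus uniform on an interval of some length $\ell(R)$. Moreover, $R$ has density $\ell(R)/(4a^2AA')$ on an interval of length $2a(A+A')$. Each value of $T_t$ confines $AW$ to a unit interval, so its conditional probability is at most $1/\ell(R)$. Averaging gives
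\begin{equation*}
P\le\E\,\frac{2a(A+A')}{4a^2AA'}=\frac1{2a}\,\E\Big[\frac1A+\frac1{A'}\Big].
\end{equation*}
The quantity $A/(\delta2^k)$ is an average of $2^k$ products, each containing one weight from every other level. The weights are independent, with $\E[1/W_l]=\artanh(a_l)/a_l$. Convexity of $1/x$ then gives $\E[1/A]\le\Gamma_k/(\delta2^k)$, and likewise for $A'$. This proves \eqref{level}.

The power series of $\artanh$ shows that
\begin{equation}\label{series}
\frac{\artanh a}{a}\le1+\frac{a^2}{3(1-a^2)},\qquad 0<a<1.
\end{equation}
For $a^2=1/K$, each of the $K-1$ factors of $\Gamma_k$ is at most $1+1/(3(K-1))$, so $\Gamma_k\le e^{1/3}<1.4$. For $K=1$, the product is empty. Choosing $k$ with $2^{k+1}\le d<2^{k+2}$ gives \eqref{upper}.
\end{IEEEproof}

By Lemma~\ref{lem1}, every attack on this clock needs at least $\delta d/(2.8\chi\sqrt K)$ traces. The proof that \eqref{upper} is optimal uses a discrete form of an inequality of Hodges and Lehmann \cite{hodges}.

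\begin{lemma}\label{lem2}
Let $X$ be an integer variable, $c$ a real number, and $s^2=\E(X-c)^2+1/12$. Then $\sum_j\Pr(X=j)^2\ge\kappa/s$, where $\kappa=3/(5\sqrt5)$.
\end{lemma}
\begin{IEEEproof}
Add to $X-c$ an independent uniform variable on $[-\frac12,\frac12]$. The resulting density $\tilde p$ has second moment $s^2$, and $\int\tilde p^2=\sum_j\Pr(X=j)^2$. For $w(x)=\max(5s^2-x^2,0)$, one has $\int\tilde pw\ge4s^2$ and $\int w^2=\frac{16}{15}(5s^2)^{5/2}$. The Cauchy--Schwarz inequality completes the proof.
\end{IEEEproof}

Let $X$ and $Y$ be the total delays in the $d$ cycles before and after edge $t$. The two anchors $t\pm d$ reveal $X+Y$. Applying Lemma~\ref{lem2} conditionally, with $c=(X+Y)/2$, gives for every admissible $t$
\begin{equation}\label{two}
Q^*_d\ge\kappa\,\E\frac1s,\qquad s^2=\frac{\E[(X-Y)^2\mid X+Y]}{4}+\frac1{12}.
\end{equation}

\begin{theorem}\label{th3}
Every clock with mean delay at most $\delta$, balanced or not, satisfies
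\begin{equation}\label{budget}
\sum_{d\in\mathcal D}\frac{1}{(\delta d\,Q^*_d)^2}<68 .
\end{equation}
Hence, $P^*_d\ge Q^*_d>0.12\sqrt K/(\delta d)$ for some $d\in\mathcal D$.
\end{theorem}
\begin{IEEEproof}
For $d\in\mathcal D$, divide the cycles into blocks of length $2d$, and let $t$ be the middle edge of a uniformly chosen block. The expectations below include this choice, and \eqref{two} remains valid after averaging over $t$. Put
\begin{equation*}
u=\delta+\frac{X+Y}{2d},\qquad\Delta=\frac{X-Y}{2d},
\end{equation*}
so that $u\ge\delta$ and $\E u\le2\delta$. Apply H\"older's inequality, with exponents $6$, $3$, and $2$, to the identity $1=(s^2/u^3)^{1/6}(1/s)^{1/3}u^{1/2}$. It gives
\begin{equation*}
1\le\E[s^2/u^3]\,\big(\E[1/s]\big)^2\,(\E u)^3 .
\end{equation*}
Since $u$ is a function of $X+Y$,
\begin{equation*}
\E[s^2/u^3]\le d^2\,\E[\Delta^2/u^3]+1/(12\delta^3).
\end{equation*}
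Combining these inequalities with \eqref{two} yields
\begin{equation}\label{octave}
\frac{\kappa^2}{(\delta d\,Q^*_d)^2}\le8\delta\,\E\frac{\Delta^2}{u^3}+\frac{2}{3\delta^2d^2}.
\end{equation}

Let $F(d)=\E[1/(\delta+\bar D)]$, where $\bar D$ is the average delay in a uniformly chosen block of length $d$. In the two halves of the block above, $\delta+\bar D$ equals $u\pm\Delta$. Therefore,
\begin{align*}
F(d)-F(2d)&=\E\Big[\frac{1}{2(u+\Delta)}+\frac{1}{2(u-\Delta)}-\frac1u\Big]\\
&=\E\frac{\Delta^2}{u(u^2-\Delta^2)}\ge\E\frac{\Delta^2}{u^3}.
\end{align*}
These differences sum over $\mathcal D$ to $F(d_0)-F(M)$. This is at most $1/(2\delta)$, because $F(d_0)\le1/\delta$ and, by Jensen's inequality, $F(M)\ge1/(2\delta)$. Also, $\sum_{d\in\mathcal D}(\delta d)^{-2}\le4/3$. Summing \eqref{octave} bounds the left side of \eqref{budget} by $\frac{125}{9}(4+\frac89)<68$. The last claim follows because the sum has $K$ terms.
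\end{IEEEproof}

Thus, \eqref{upper} is optimal within a factor of $47$ for all $\delta$ and $K$. Unequal protection of the octaves is characterized as well. If $\sum_ka_k^2\le1/2$, then \eqref{series} again gives $\Gamma_k<1.4$, and \eqref{level} gives $1/(\delta dQ^*_d)\ge a_k/2.8$ at $d=2^{k+1}$. Up to a constant, the sum of squares in \eqref{budget} is therefore the only constraint on the achievable gains.\par

The telescoping over scales is borrowed from selective prediction, where Drucker \cite{drucker} predicted averages of bounded sequences with squared error $O(1/\log M)$. Qiao and Valiant \cite{qiao} matched this with a tree process that varies at every scale, also by locating a dyadic block inside the window. Their lower bound concerns variance given the past, which does not imply a small guessing probability. Theorem~\ref{th2} bounds that probability given both the past and the future, while Theorem~\ref{th3} allows unbounded delays.

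\subsection{Comparison with Related Work}

\begin{table}[!t]
\caption{\small{Optimal CPA gain $1/\varphi(50\delta)^2$ at the clock ratios of \cite{darya}, calculated from \eqref{phi} and rounded}}\label{tab1}
\centering
\resizebox{\columnwidth}{!}{%
\begin{tabular}{|l|c|c|c|c|}
\hline
 & & & \multicolumn{2}{c|}{\textbf{Proposed, gated ($q=1$)}}\\ \cline{4-5}
\textbf{Map} & \textbf{Ratio} & \textbf{Optimal gain} & \textbf{Ratio at} & \textbf{Gain at}\\
 & \textbf{in \cite{darya}} & \textbf{($q=2$)} & \textbf{same gain} & \textbf{same ratio}\\ \hline
Bernoulli & $0.2502$ & $4.0\times10^4$ & $0.334$ & $9.0\times10^4$\\ \hline
Tent & $0.3867$ & $3.6\times10^3$ & $0.631$ & $2.5\times10^4$\\ \hline
Logistic & $0.4213$ & $1.5\times10^3$ & $0.728$ & $1.9\times10^4$\\ \hline
Henon & $0.4286$ & $1.2\times10^3$ & $0.750$ & $1.8\times10^4$\\ \hline
Ikeda & $0.4963$ & $5.7$ & $0.985$ & $1.1\times10^4$\\ \hline
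\end{tabular}}
\end{table}

Table~\ref{tab1} applies Theorem~\ref{th1} at $m=50$, roughly one round of the $505$-cycle AES core in \cite{darya}. The third column is an upper bound for each earlier clock in steady state, and is the exact gain of the rotation--tent clock at the same ratio. It shows that a ratio near $0.5$ leaves little protection when $q=2$. The last two columns include the benefit of gating. These values refer to the present model and not to the resampled traces of \cite{darya}.\par

Retuning a map cannot close the gap at long distances. For any fixed stationary ergodic clock, the delay $S$ over $m$ cycles satisfies $S/m\to\delta$ in probability. For every $\varepsilon>0$,
\begin{equation*}
P_m\ge\frac{\Pr(|S-m\delta|\le\varepsilon m)}{2\varepsilon m+1},
\end{equation*}
so $mP_m\to\infty$. The rotation--tent clock with $b=1$ has $mP_m\to1/(2\delta)$.\par

With one anchor, the improvement over the floating mean is modest. Theorem~\ref{th1} replaces approximate optimality by exact optimality at every distance, and it improves the filtered gain of a uniform cumulative delay by a factor tending to $9/8$. Under realignment, the orders of growth differ.

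\begin{proposition}\label{prop}
(a) If $\E(X-Y)^2\le vd$ for some $t$, then
\begin{equation}\label{diff}
1/Q^*_d\le\kappa^{-1}\sqrt{vd/4+1/12}.
\end{equation}
(b) If the delays are independent and identically distributed, with any law of mean $\delta$, then $Q^*_d\ge K/(213\,\delta d)$ for some $d\in\mathcal D$.
\end{proposition}
\begin{IEEEproof}
Part (a) follows from \eqref{two} and $\E[1/s]\ge(\E s^2)^{-1/2}$.

For (b), write $D_i=G(U_i)$, with $G$ nonincreasing and the $U_i$ independent and uniform on $(0,1)$. The numbers $\gamma_j=2^{-j}G(2^{-j})$, $j\ge1$, sum to at most $2\int_0^1G=2\delta$. For $d=2^k$, the event that $U_i>1/(2d)$ in all $d$ cycles before the target has probability at least $1/2$. Given this event, the delays remain independent, and the variance $\sigma_k^2$ of $X$ satisfies
\begin{equation*}
\sigma_k^2\le2d\int_{1/(2d)}^1G^2\le2^{k+1}\sum_{j=1}^{k+1}2^j\gamma_j^2 .
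\end{equation*}
Hence, $\sigma_k/2^k\le\sum_{j\le k+1}2^{(j+1-k)/2}\gamma_j$, and
\begin{equation*}
\sum_k\frac{\sigma_k}{2^k}\le\frac{4\delta}{1-2^{-1/2}}<13.66\,\delta .
\end{equation*}
Using only the anchor $t-d$ and applying Lemma~\ref{lem2} on this event gives $1/Q^*_d\le(4/\kappa)(\sigma_k+1/\sqrt{12})$. Therefore,
\begin{equation*}
\sum_{d\in\mathcal D}\frac1{\delta d\,Q^*_d}\le\frac4\kappa\Big(13.66+\frac{2}{\sqrt{12}}\Big)<213,
\end{equation*}
and one of the $K$ terms is at most $213/K$.
\end{IEEEproof}

Part (a) limits the gain of the floating mean, applied once per cycle, to $O(\sqrt d)$. Within either half of an encryption, its delays are independent and identically distributed given the drawn mean. This mean cancels in $X-Y$, so $v=2\operatorname{Var}D_i$ suffices for $d\le M/4$. The same limit holds for any stationary chaotic clock with summable correlations, with $v=2\sum_{h\in\mathbb Z}|\operatorname{Cov}(D_0,D_h)|$. One example is the ideal Bernoulli shift clock, whose periods are independent sums of two geometric run lengths, giving $\delta=2$ and $v=8$. Summability is not claimed for the other maps of \cite{darya}. If a single frequency is drawn for each encryption, then $|X-Y|\le1$, and the gain is below $2.2$ at every distance. Part (b) shows that even heavy-tailed independent delays lose a factor of order $K$, compared with $\sqrt K$ for the cascade.\par

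As a finite example, take $M=512$, $\delta=2$, and $d=127$. Any floating mean with delays in $[0,4]$ admits $v=8$, as does the Bernoulli shift clock. By \eqref{diff}, their filtered gain is below $60$. A cascade with the single amplitude $a_6=1$ also has delays in $[0,4]$, and its gain is at least $128$ by \eqref{level}.

\subsection{Discussion}\label{disc}
The best type of intermittency depends on the attacker. Against plain CPA, the optimal clock remains periodic for $m$ cycles with probability $\varphi(m\delta)$, a power law of exponent one. Against realignment at an unknown distance, it suffices for the delay rate to fluctuate equally in every octave. One clock can serve both purposes. If independent delays from the two maps are added, the mean delays add and each guarantee is retained, because revealing the other component can only help the attacker.\par

The cascade tolerates finite precision. Suppose that each $\Lambda_i$ is computed with error at most $\eta$, including the truncation of the weights. The ideal $\Lambda_i$ is uniform modulo one, so some edge changes with probability at most $2M\eta$. Since $P$ is the best probability of guessing $T_t$ from $V$, the bounds \eqref{level} and \eqref{upper} increase by at most $2M\eta$. However, a digital map with a fixed public seed supplies no entropy. For both clocks, the state must be replenished from a random source.\par

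Three limitations remain. First, the guarantees assume one leaking sample and dummy activity that hides the edges inside the window. Attacks that locate those edges \cite{durvaux,brisfors} fall outside the model. Second, a target close to an anchor receives little protection, in agreement with the first-round attack of \cite{brisfors}. Third, the constants under realignment are not sharp. Against a floating mean with delays in $[0,2\delta]$, the all-distance bound \eqref{upper} overtakes \eqref{diff} only when $d$ exceeds about $220K$. It is therefore most relevant to long computations, such as elliptic curve operations. For AES, a small number of levels should be selected using \eqref{level}.

\section{Conclusion}
This work establishes the limits of chaotic clocking in an idealized hiding model and gives maps that reach them. In \cite{darya}, intermittent clocks were tuned for speed and then tested against CPA. The rotation--tent clock achieves the exact minimum correlation among balanced clocks at every ratio and distance. The cascade clock keeps a nearly linear gain under realignment, where the floating mean keeps only a square root, and it is optimal up to a constant factor. Finding the sharp constant, and measuring the area, power, and leakage of both clocks in hardware, are left for future work.

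\end{document}
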